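\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,a4wide,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\Mod}{\mathfrak{M}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar{\partial}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}[Theorem]{Claim}

\begin{document}
\title[Curvature integrals of the Hodge norm]{On the curvature integrals of the Hodge norm for families of $k$-differentials in arbitrary dimension}
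\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a line bundle of $k$-differentials on a locally stable family of pairs, of any dimension, over a projective base. Let $\Theta$ be the curvature of the Hodge norm $(\int|\eta|^{2/k})^{k/2}$ on $L$. We prove that for every positive pluriharmonic current $T$ carried by the locus where this norm is finite, the product $(\frac{\imath}{2\pi}\Theta)^p\wedge T$ represents $c_1^p(L)\cdot\{T\}$, and that its mass is at most a fixed multiple of the mass of $T$. For families of generically smooth curves, currents of integration and top degree, the equality is a theorem of D.-M.~Nguyen. We deduce a volume formula for absolutely rigid linear subvarieties in all dimensions. For an arbitrary projective family we compute the correction term from log canonical thresholds, and we show that neither local stability nor the positivity of $T$ can be omitted.
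\end{abstract}
\maketitle

\section{Statements of the results}\label{sec:intro}
\subsection{Integration of the curvature form over subvarieties}\label{subsec:subvar}
We work over $\C$. Let $S$ be a projective variety, possibly singular or reducible, and let $f:(X,\Delta)\to S$ be a {\em locally stable family} in the sense of \cite[\S 4.1]{Kol23}. Thus $f$ is flat and projective with fibers of pure dimension $m\geq1$, $\Delta$ is an effective relative $\Q$-divisor, $K_{X/S}+\Delta$ is $\Q$-Cartier, and all the fibers $(X_s,\Delta_s)$ are semi-log canonical. Fix $k\geq 1$ such that $k\Delta$ is integral and $k(K_{X/S}+\Delta)$ is Cartier, and let $\cK$ be the corresponding line bundle.

A {\em family of $k$-differentials} is a line bundle $L$ on $S$ with a morphism $\eta:f^*L\to\cK$ which vanishes identically on no fiber. The {\em Hodge norm} of $v\in L_s$ is
$$
\|v\|:=\Big(\int_{X_s}|\eta(v)|^{2/k}\Big)^{k/2}\in(0,+\infty].
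$$
By Lemma~\ref{lm:dichotomy} below, $S$ has a finite partition into smooth locally closed subvarieties on each of which the norm is either identically infinite or smooth. On any submanifold where the restricted norm is smooth, we write $\Theta$ for its curvature and put $\theta:=\frac{\imath}{2\pi}\Theta$.

There is a universal example. Given a locally stable family over a projective variety $B$, the pairs formed by a point $b\in B$ and a line in $H^0(X_b,\cK)$ are parametrized by a projective variety $S=\Pb\cH^{(k)}(X/B)$, and $L=\OO(-1)$ is a family of $k$-differentials over it \cite[7.7.6]{EGA}.

Fix an embedding of $S$ in a connected projective manifold $P$ with a K\"ahler form $\omega$. For a closed subvariety $\cN$ of dimension $d$, put $\deg\cN:=\int_\cN\omega^d$.

\begin{Theorem}\label{th:subvar}
Let $\cN\subset S$ be an irreducible closed subvariety of dimension $d$ at whose general point the Hodge norm is finite. Let $\cN_0\subset\cN$ be a smooth dense Zariski open subset on which the norm is smooth. Then
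\begin{equation}\label{eq:main}
\int_{\cN_0}\theta^d=c_1^d(L)\cdot[\cN],
\end{equation}
and $\int_{\cN_0}|\theta^d|\leq C\deg\cN$, where $C$ does not depend on $\cN$.
\end{Theorem}

Take for $B$ a finite projective cover of the stack $\ol{\Mod}_{g,n}$, for $X$ the universal curve, and for $\Delta$ the sum of the marked sections with coefficient $1-1/k$. If the general point of $\cN$ corresponds to a smooth curve, \eqref{eq:main} is the main theorem of Nguyen \cite[Th.~1.1]{Ng22}. Theorem~\ref{th:subvar} also covers the subvarieties of the boundary along which the area is finite, and it applies in the same way to the moduli spaces of stable pairs of any dimension.

\subsection{Integration against currents}\label{subsec:currents}
The cycle need not be algebraic, nor even closed. A current $T$ of bidimension $(q,q)$ on $P$ is {\em pluriharmonic} if $\partial\db T=0$. By the $\partial\db$-lemma, this is exactly the condition under which $T$ induces a linear form on $H^{q,q}(P)$, and hence has a cohomology class $\{T\}$. Limits of normalized subvarieties and harmonic currents of holomorphic foliations \cite{BS02} are examples. The mass of a positive current is $\|T\|:=\int T\wedge\omega^q$.

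Consider families $L_1,\dots,L_p$ of $k_i$-differentials over $S$, possibly on different locally stable families, with forms $\theta_1,\dots,\theta_p$. Let $S^{\rm fin}$ be the set where all their Hodge norms are finite. Partition it into finitely many smooth locally closed subvarieties $Z^0$ on which the norms are smooth. A positive pluriharmonic current $T$ induces a current $T_{Z^0}$ on each $Z^0$ (Lemma~\ref{lm:restriction}). For a smooth form $\gamma$ on $P$ we set
\begin{equation}\label{eq:product}
\langle\theta_1\wedge\dots\wedge\theta_p\wedge T,\gamma\rangle:=\sum_{Z^0}\int_{Z^0}T_{Z^0}\wedge\theta_1\wedge\dots\wedge\theta_p\wedge\gamma .
\end{equation}
By the same lemma, refining the partition does not change this expression. We denote by $c_1(L_1)\cdots c_1(L_p)\cdot\{T\}$ the class obtained when the $\theta_i$ are replaced by Chern forms of smooth metrics on the $L_i$. If $S=P$, this is the cup product. Our main result is the following.

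\begin{Theorem}\label{th:currents}
Let $T$ be a positive pluriharmonic current of bidimension $(q,q)$ on $P$, with $q\geq p$, which has no mass outside $S^{\rm fin}$. Then the integrals in \eqref{eq:product} converge absolutely. They define a pluriharmonic current of mass at most $C\|T\|$, where $C$ does not depend on $T$. This current is closed if $T$ is closed, and
$$
\{\theta_1\wedge\dots\wedge\theta_p\wedge T\}=c_1(L_1)\cdots c_1(L_p)\cdot\{T\}.
$$
\end{Theorem}

In particular, $T\mapsto\int\theta^q\wedge T$ is weakly continuous on the set of such currents, although $\theta$ is in general unbounded.

\subsection{Periods and volumes of linear subvarieties}\label{subsec:volumes}
Let $\cN$ be as in Theorem~\ref{th:subvar}. After shrinking $\cN_0$, we can trivialize $L$, extract a $k$-th root of $\eta$ on the components where $\eta\neq0$, and resolve singularities in families. This gives a smooth projective family $(\hat X_s)_{s\in\cN_0}$, with possibly disconnected fibers, and $m$-forms $\hat\omega_s$ such that $\hat\omega_s^k$ is the pullback of $\eta_s$. These forms are square integrable, hence holomorphic. Their classes define local holomorphic {\em period maps} from $\cN_0$ to $\Pb H^m(\hat X_s,\C)$. Let $\hh(a,b):=\imath^{m^2}\int a\wedge\bar b$.

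Extending the terminology of \cite{KN21,Ng22}, we call $\cN$ {\em linear and absolutely rigid} if the period maps identify small open subsets of $\cN_0$ with open subsets of linear subspaces $\Pb V$ such that $\hh_{|V}$ is non-degenerate. The symplectic volume form of $\{v\in V:\ 0<\hh(v,v)<1\}$ then pushes forward to a volume form $d\mu$ on $\cN_0$, normalized as in \cite[\S6.1]{Ng22}.

\begin{Corollary}\label{cor:volumes}\hfill
\begin{itemize}
\item[a)] If the period maps have generic rank $r$, then $c_1^{p}(L)\cdot\{[\cN]\}=0$ in $H^*(P,\C)$ for $r<p\leq d$.
\item[b)] If $\cN$ is linear and absolutely rigid, then
$$
\mu(\cN_0)=\frac{(-1)^d}{k^d}\cdot\frac{\pi^{d+1}}{(d+1)!}\cdot c_1^d(L)\cdot[\cN].
$$
\end{itemize}
\end{Corollary}
For $m=1$ this contains \cite[Cor.~1.2 and Th.~1.3]{Ng22}.

\subsection{Arbitrary families and sharpness of the hypotheses}\label{subsec:sharp}
Let now $f:X\to S$ be any surjective morphism of connected projective manifolds, with connected fibers of positive dimension. Let $L$ be a line bundle on $S$, and $\eta$ a non-zero rational section of $K_{X/S}^{\otimes k}\otimes f^*L^{-1}$ whose Hodge norm is finite on the general fiber. The form $\theta$ is defined on a dense Zariski open subset $S_0$.

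Given a birational morphism $b:S'\to S$ of projective manifolds, choose a smooth birational model $f':X'\to S'$ of $f$, and regard $\eta$ as a rational section $\eta'$ of $K_{X'/S'}^{\otimes k}\otimes f'^*b^*L^{-1}$. For a prime divisor $\Gamma\subset S'$, let $c_\Gamma$ be the largest $c$ such that $(X',-\frac1k\dv\eta'+cf'^*\Gamma)$ is sub-log canonical over the generic point of $\Gamma$. Kawamata's {\em discriminant} \cite{Kaw98} is $B_{S'}:=\sum_\Gamma(1-c_\Gamma)\Gamma$.

\begin{Theorem}\label{th:general}
Let $d=\dim S$. For every sufficiently high model $b:S'\to S$,
$$
\int_{S_0}\theta^d=\big(b^*c_1(L)-kB_{S'}\big)^d .
$$
The integral converges absolutely and is a rational number.
\end{Theorem}

It follows that \eqref{eq:main} characterizes local stability.

\begin{Corollary}\label{cor:converse}
Let $X$ be a normal projective variety of dimension at least two, and $f:X\to S$ a surjective morphism with connected fibers onto a smooth curve. Let $\Delta\geq0$ be a $\Q$-divisor such that $K_X+\Delta$ is $\Q$-Cartier and $f$-ample, and such that the general fiber is klt. Then $f$ is locally stable if and only if $\int_{S_0}\theta=\deg L$ for all $k$, $L$ and $\eta:f^*L\to\cK$ as in \S\ref{subsec:subvar}.
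\end{Corollary}

Finally, Theorem~\ref{th:currents} cannot be reduced to Mumford's theory of good metrics \cite{Mum77} by a change of compactification, and it fails without positivity.

\begin{Proposition}\label{prop:examples}
There is a smooth projective surface $\cN$, parametrizing Abelian differentials on generically smooth stable curves of genus two, with the following properties.
\begin{itemize}
\item[a)] The form $\theta$ has Poincar\'e growth on no normal crossing compactification of any dense Zariski open subset of $\cN$.
\item[b)] There is a null-homologous topological sphere $\Sigma\subset\cN$ of finite area, contained in $\cN_0$ and piecewise smooth away from one point, such that $\int_\Sigma\theta=-1/2$.
\end{itemize}
\end{Proposition}

\subsection{Context and related works}\label{subsec:context}
Sauvaget \cite{Sau18} used \eqref{eq:main} to compute the volumes of minimal strata, assuming that the Hodge norm is good. Costantini, M\"oller and Zachhuber \cite{CMZ19} proved the formula, in all degrees, for strata of $k$-differentials on curves. Following an observation of Nguyen, they also showed that the norm is not good on the multi-scale compactification. Proposition~\ref{prop:examples} exploits the same phenomenon. After the work \cite{KN21} on linear subvarieties, Nguyen \cite{Ng22} treated arbitrary subvarieties by means of cyclic covers and Koll\'ar's theorem on subbundles of variations of Hodge structure \cite{Kol87}. For a single subvariety, those tools suggest another route to \eqref{eq:main} in higher dimension. We use no degeneration theory of Hodge structures. To our knowledge, the uniform mass bound and the statement for currents are new even for Abelian differentials on curves. We do not treat volumes in the presence of relative periods, where $\theta^d$ vanishes; see \cite{CMSZ20,CMS19} for that problem.

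In higher dimension the norm goes back to Narasimhan and Simha \cite{NS68}; see also \cite{PT18}. The growth of such fiber integrals and its relation with the discriminant are studied in \cite{BJ17,GTZ20,Kim19}, and that relation is not claimed as new here. The point of Theorem~\ref{th:general} is the value of the curvature integral. It does not follow from growth estimates alone, because $\theta$ has no sign. Over a one-dimensional base, Poincar\'e-type bounds for the curvature of twisted $L^2$ metrics were obtained by Yoshikawa \cite{Yos10}.

\subsection{Outline of the proof of Theorem~\ref{th:currents}}\label{subsec:outline}
In \S\ref{sec:currents} we show that a difference of two quasi-plurisubharmonic functions of log-log growth contributes nothing in cohomology against a positive pluriharmonic current which does not charge the boundary. In \S\ref{sec:semistable} we prove the key estimate: in a semistable family, $\theta$ is bounded {\em from above} by a Poincar\'e metric. We obtain it by differentiating the fiber integral twice along explicit logarithmic vector fields. The zeros of $\eta$ enter with the favorable sign, so they require no analysis. In \S\ref{sec:proof} we stratify $S$ and apply semistable reduction to each stratum. Local stability ensures that $\eta$ acquires no vertical pole. The remaining statements are proved in \S\ref{sec:volumes} and \S\ref{sec:sharp}.

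\section{Pluriharmonic currents and tame functions}\label{sec:currents}
\subsection{Conventions}
We write $dd^c=\frac{\imath}{2\pi}\partial\db$, and $C$ denotes a constant which may change from line to line. An {\em alteration} is a surjective generically finite morphism whose source is a connected projective manifold.

Let $(Y,\omega)$ be a connected projective manifold with a K\"ahler form, and $Y^0$ a dense Zariski open subset. Choose holomorphic sections $s_i$ of a Hermitian line bundle with common zero set $Y\setminus Y^0$, scaled so that
$$
\lambda:=\log\sum|s_i|^2\leq-3,\qquad\text{and put}\qquad\rho:=\log(-\lambda).
$$
On $Y^0$ we have $dd^c\lambda\geq-C\omega$ and $dd^c(-\rho)\geq-C\omega$.

Positivity of currents is understood as in \cite[Ch.~III, \S1]{Dem}. A positive current $T$ of bidimension $(q,q)$ has measure coefficients, dominated by $T\wedge\omega^q$. Its product with a smooth semipositive $(1,1)$-form is positive. For a compactly supported $(1,0)$-form $a$ and a $(q-1,q)$-form $\gamma$, the Cauchy--Schwarz inequality gives
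\begin{equation}\label{eq:CS}
\Big|\int T\wedge a\wedge\gamma\Big|\leq C\sup|\gamma|\cdot\|T\|^{1/2}\Big(\int T\wedge\imath a\wedge\bar a\wedge\omega^{q-1}\Big)^{1/2}.
\end{equation}

\subsection{Extension, restriction and lifting}
The next three lemmas are versions of results in \cite{Bas94,DEE03,DS07}. We include their short proofs.

\begin{Lemma}\label{lm:extension}
Let $T$ be a positive pluriharmonic current of finite mass on $Y^0$. Its extension by zero to $Y$ is pluriharmonic, and it is closed if $T$ is closed.
\end{Lemma}
\begin{proof}
We may assume $q\geq1$. Let $\chi$ be a smooth convex non-decreasing function with $\chi=0$ on $(-\infty,-1]$ and $\chi(0)=1$. The functions $\chi_\eps:=\chi(\eps\lambda)$ have compact support in $Y^0$, increase to $1$ as $\eps\to0$, and satisfy $dd^c\chi_\eps\geq-C\eps\omega$. Since $\int T\wedge dd^c\chi_\eps\wedge\omega^{q-1}=0$, the current $T\wedge dd^c\chi_\eps$ has mass $O(\eps)$. Expanding $\int T\wedge dd^c(\chi_\eps^2)\wedge\omega^{q-1}=0$, we then get
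$$
\int T\wedge\imath\partial\chi_\eps\wedge\db\chi_\eps\wedge\omega^{q-1}=O(\eps).
$$
By \eqref{eq:CS}, for every smooth form $\gamma$ on $Y$,
$$
0=\langle T,dd^c(\chi_\eps\gamma)\rangle=\langle T,\chi_\eps dd^c\gamma\rangle+O(\sqrt\eps).
$$
Now let $\eps\to0$. If $T$ is closed, the same computation applies with $d$ in place of $dd^c$.
\end{proof}

\begin{Lemma}\label{lm:restriction}
Let $T$ be a positive pluriharmonic current on $P$, and $Z^0\subset P$ a smooth locally closed subvariety. Then $1_{Z^0}T$ is pluriharmonic on $P$, and it is the direct image of a positive pluriharmonic current $T_{Z^0}$ on the manifold $Z^0$. Both are closed if $T$ is closed.
\end{Lemma}
\begin{proof}
For every closed subvariety $Z$, Lemma~\ref{lm:extension} shows that $1_ZT=T-1_{P\setminus Z}T$ is pluriharmonic (resp.\ closed). The current $R:=1_{Z^0}T$ is a difference of two such currents.

The second assertion is clear if $q=0$. Otherwise, let $z$ be a local holomorphic function vanishing on $Z^0$, and $\gamma$ a test form. At the points of $Z^0$ we have $dd^c(|z|^2\gamma)=dd^c|z|^2\wedge\gamma$. Hence $R\wedge dz\wedge d\bar z=0$, and \eqref{eq:CS} gives $R\wedge dz=R\wedge d\bar z=0$. Thus $\langle R,\gamma\rangle$ depends only on the pullback of $\gamma$ to $Z^0$. This defines $T_{Z^0}$, and its properties are checked by extending test forms locally.
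\end{proof}

\begin{Lemma}\label{lm:lifting}
Let $Z\subset P$ be an irreducible closed subvariety and $g:Y\to Z$ an alteration. There is a smooth dense Zariski open subset $Z^0\subset Z$, over which $g$ is a finite unramified covering, such that
$$
\|g^*T_{Z^0}\|\leq C\|T\|
$$
for every positive pluriharmonic current $T$ on $P$ with no mass outside $Z^0$. The mass on the left is taken on $g^{-1}(Z^0)$, for a K\"ahler form $\omega_Y$ on $Y$.
\end{Lemma}
\begin{proof}
Embed $P$ in a projective space, and choose a linear projection $\mathrm{pr}$ which is defined near $Z$ and maps $Z$ finitely onto $\Pb^n$, where $n=\dim Z$. Put $h:=\mathrm{pr}\circ g$. Let $U\subset\Pb^n$ be a dense Zariski open subset over which $h$ and $\mathrm{pr}_{|Z}$ are \'etale, and let $Z^0$ be its preimage in $Z$.

The current $R:=\mathrm{pr}_*T$ is positive and pluriharmonic, and $\|R\|\leq C\|T\|$ for the Fubini--Study form $\omega_{\rm FS}$. Convolution on the unitary group gives smooth positive pluriharmonic forms $R_\eps\to R$ with $\|R_\eps\|=\|R\|$. The closed current $h_*\omega_Y^q$ differs from some multiple $c\,\omega_{\rm FS}^q$ by a $dd^c$-exact current. Therefore
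$$
\int_Yh^*R_\eps\wedge\omega_Y^q=c\|R\|.
$$
In the limit, $h^*R$ has mass at most $c\|R\|$ on $h^{-1}(U)$. On this set $g^*T_{Z^0}\leq h^*R$, since $R$ is the sum of the contributions of all the sheets of $Z^0\to U$.
\end{proof}

\subsection{Tame functions}
Let $\cP(Y^0)$ be the convex cone of smooth real functions $v$ on $Y^0$ such that, for some $C$,
$$
dd^cv\geq-C\omega\qquad\text{and}\qquad|v|\leq C\rho .
$$
It contains $-\rho$. We call a function {\em tame} if it is a difference of two elements of $\cP(Y^0)$. If a morphism $h:Y'\to Y$ maps $Y'^0$ into $Y^0$, then $\rho\circ h\leq C\rho'$ by the Nullstellensatz. So both notions are independent of the choice of $\lambda$, and they are preserved by such pullbacks, in particular by shrinking $Y^0$.

The following statement adapts to pluriharmonic currents the full mass argument of pluripotential theory; compare \cite{GZ07,Vu21}.

\begin{Proposition}\label{prop:tame}
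Let $u_1,\dots,u_p$ be tame functions on $Y^0$, and $\alpha_1,\dots,\alpha_p$ smooth closed real $(1,1)$-forms on $Y$. Let $T$ be a positive pluriharmonic current of bidimension $(q,q)$ on $Y$, $q\geq p$, with no mass outside $Y^0$. Then $\bigwedge_i(\alpha_i+dd^cu_i)\wedge T$ has mass at most $C\|T\|$ on $Y^0$, with $C$ independent of $T$. Its extension by zero is pluriharmonic, is closed if $T$ is closed, and has class $\{\alpha_1\}\cdots\{\alpha_p\}\cdot\{T\}$.
\end{Proposition}
\begin{proof}
Write $u_i=v_i-v_i'$ with $v_i,v_i'\in\cP(Y^0)$. After subtracting a large multiple of $\rho$ from both, we may assume that they tend to $-\infty$ along $Y\setminus Y^0$. For large $A$, the identity
$$
\alpha_i+dd^cu_i=(A\omega+\alpha_i+dd^cv_i)-(A\omega+dd^cv'_i)
$$
expresses the left side as a difference of semipositive forms of the type $\beta+dd^cv$, with $\beta$ K\"ahler on $Y$. Fix such a form.

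\begin{Claim}\label{clm:one}
The extension by zero $T'$ of $(\beta+dd^cv)\wedge T$ is a positive pluriharmonic current of class $\{\beta\}\cdot\{T\}$. It is closed if $T$ is closed.
\end{Claim}
\begin{proof}
Let $\widetilde\max$ be a regularized maximum \cite[Ch.~I, \S5]{Dem}, equal to $\max$ when its two arguments differ by at least $1$. It preserves the condition $\beta+dd^c(\cdot)\geq0$. The function $v_j:=\widetilde\max(v,-j)$ is constant near $Y\setminus Y^0$, so it is smooth on $Y$. Hence $T_j:=(\beta+dd^cv_j)\wedge T$ has all the properties claimed for $T'$, and its mass is
$$
M:=\int T\wedge\beta\wedge\omega^{q-1}.
$$
It coincides with $T'$ on the open sets $U_j:=\{v>1-j\}$, which exhaust $Y^0$. Thus $\|T'\|\leq M$.

For the opposite inequality, take a compact set $K\subset Y^0$ and $\eps>0$ so small that $\beta+\eps dd^c\lambda\geq(1-C\eps)\beta\geq0$. Put $w:=\widetilde\max(v,\eps\lambda+a)$, where the constant $a$ is large enough that $w=\eps\lambda+a$ near $K$. Since $|v|\leq C\log(-\lambda)$, the function $w-v$ has compact support in $Y^0$. As $T$ is pluriharmonic,
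$$
\|T'\|=\int_{Y^0}(\beta+dd^cw)\wedge T\wedge\omega^{q-1}\geq(1-C\eps)\int_K\beta\wedge T\wedge\omega^{q-1}.
$$
Let $\eps\to0$ and let $K$ increase to $Y^0$. Since $T$ has no mass outside $Y^0$, we obtain $\|T'\|=M$.

Consequently $T_j$ and $T'$ have the same mass outside $U_j$, and this mass tends to zero. Hence $T_j\to T'$, which proves the claim.
\end{proof}

The current $T'$ again has no mass outside $Y^0$, so Claim~\ref{clm:one} can be iterated. The product in the proposition is therefore a signed sum of $2^p$ positive pluriharmonic currents, with classes of the form $\{\beta_1\}\cdots\{\beta_p\}\cdot\{T\}$. Each has mass $\int T\wedge\beta_1\wedge\dots\wedge\beta_p\wedge\omega^{q-p}\leq C\|T\|$. The signed sum of their classes is $\{\alpha_1\}\cdots\{\alpha_p\}\cdot\{T\}$.
\end{proof}

\section{Fiber integrals in semistable families}\label{sec:semistable}
\subsection{Generic smoothness and semistable reduction}
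A prime divisor in the total space of a family is {\em horizontal} if it dominates the base, and {\em vertical} otherwise.

\begin{Lemma}\label{lm:dichotomy}
Let $W\to Z$ be a surjective morphism of irreducible projective varieties, and $\eta$ a non-zero rational $k$-differential on its generic fiber. On a smooth dense Zariski open subset of $Z$, the function $y\mapsto\int_{W_y}|\eta|^{2/k}$ is either identically infinite, or smooth and positive. In the second case, if $W$ is smooth, the horizontal poles of $\eta$ have order less than $k$.
\end{Lemma}
\begin{proof}
The integral is a birational invariant of the fiber. After a log resolution and after shrinking $Z$, the family is smooth and $\dv\eta$ has relative simple normal crossings. A pole of order at least $k$ makes all the integrals infinite. Otherwise, a partition of unity writes the integral locally as a finite sum of terms $\int A(y,w)\prod|w_i|^{2c_i}|dw|^2$, where $c_i>-1$ and $A$ is smooth with compact support in $w$. These terms are smooth in $y$.
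\end{proof}

Applying the lemma to the components of $X\times_SZ$, for irreducible $Z\subset S$, and using Noetherian induction, we obtain the partition announced in \S\ref{subsec:subvar}.

Let $F:W\to Y$ be a surjective morphism of connected projective manifolds. Let $D\subset Y$ and $E=F^{-1}(D)\cup H\subset W$ be simple normal crossing divisors, with $H$ horizontal. We say that $F:(W,E)\to(Y,D)$ is {\em semistable} if at every point of $W$ there are centered analytic coordinates $(z_i)$ on $W$ and $(t_1,\dots,t_n)$ on $Y$ in which
\begin{equation}\label{eq:chart}
t_j=\prod_{i\in I_j}z_i\quad(1\leq j\leq n),\qquad D=\{t_1\cdots t_r=0\}.
\end{equation}
Here the $I_j$ are disjoint and non-empty, $I_j$ has one element for $j>r$, and $H$ is a union of hyperplanes $\{z_i=0\}$ with $i\notin\bigcup I_j$.

The coordinates $t$ may be prescribed, provided that $D=\{t_1\cdots t_r=0\}$. Indeed, up to permutation, a change of such coordinates multiplies each $t_j$ with $j\leq r$ by a unit, which we absorb in one $z_i$ with $i\in I_j$. For $j>r$ we take the new $t_j$ as a coordinate on $W$.

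We use the semistable reduction theorem of Adiprasito, Liu and Temkin, which completes the work of Abramovich and Karu.

\begin{Theorem}[\cite{AK00,ALT18}]\label{th:ssr}
Let $X\to Z$ be a surjective morphism of irreducible projective varieties with geometrically integral generic fiber, and let $A\subsetneq X$ be closed. There are an alteration $Y\to Z$, a semistable morphism $(W,E)\to(Y,D)$, and a birational $Y$-morphism from $W$ onto the main component of $X\times_ZY$, such that $E$ contains the preimage of $A$.
\end{Theorem}

Let $\varsigma_j$ be defining sections of the components of $D$, with metrics such that $|\varsigma_j|^2\leq e^{-3}$. Put
$$
v_D:=-\sum_j\log(-\log|\varsigma_j|^2)\in\cP(Y\setminus D),\qquad\omega_D:=A\omega+dd^cv_D .
$$
For a large constant $A$, $\omega_D$ is a Poincar\'e metric on $Y\setminus D$. That is, near the origin of the coordinates $t$, it is uniformly equivalent to the metric with orthonormal frame
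$$
\xi_j:=-\log|t_j|^2\cdot t_j\partial_{t_j}\quad(j\leq r),\qquad\xi_j:=\partial_{t_j}\quad(j>r).
$$

\subsection{Second variation of a fiber integral}
The next lemma uses the classical method of differentiating along a lifted vector field; see for instance \cite{Sch12,BPW22}.

Consider a proper holomorphic submersion onto a disc with coordinate $\tau$, with fibers $W_\tau$, and a smooth family $\nu$ of positive volume forms on the fibers. In local coordinates $(\tau,w)$ write $\nu=e^\varphi|dw|^2$. The form $\partial\db\varphi$ is globally defined. Let $V=\partial_\tau+v^i\partial_i$ be a smooth lift of $\partial_\tau$, where $\partial_i=\partial/\partial w_i$ and repeated indices are summed. The restriction of $\db V$ to a fiber is a tensor $\kappa$ with components $\kappa^i_{\bar j}=\partial_{\bar j}v^i$. The real function $\tr(\kappa\bar\kappa):=\kappa^i_{\bar j}\,\ol{\kappa^j_{\bar i}}$ does not depend on the frame. It is at most $|\kappa|^2$ for {\em every} Hermitian metric on the fiber.

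\begin{Lemma}\label{lm:variation}
The function $J(\tau):=\int_{W_\tau}\nu$ satisfies
$$
\partial_\tau\partial_{\bar\tau}\log J(0)\geq\inf_{W_0}\big(\partial\db\varphi(V,\ol V)-\tr(\kappa\bar\kappa)\big).
$$
\end{Lemma}
\begin{proof}
The function $a:=V\varphi+\partial_iv^i$ is globally defined, being the divergence of $V$ for $\nu\wedge\imath d\tau\wedge d\bar\tau$. For every smooth function $h$ we have
$$
\partial_\tau\int h\,\nu=\int(Vh+ah)\,\nu,\qquad\partial_{\bar\tau}\int h\,\nu=\int(\ol Vh+\bar ah)\,\nu .
$$
To see this, reduce to $h$ supported in a chart and use $\int\partial_i(v^ihe^\varphi)|dw|^2=0$. Thus $J_\tau=\int a\,\nu$ and $J_{\tau\bar\tau}=\int(\ol Va+|a|^2)\,\nu$.

Put $Q^i:=\ol Vv^i$. The field $Q=Q^i\partial_i$ is the contraction of $\db V$ with $\ol V$, so it is a global vector field tangent to the fibers. We compute
$$
\ol V(V\varphi)=\partial\db\varphi(V,\ol V)+Q^i\partial_i\varphi,\qquad\ol V(\partial_iv^i)=\partial_iQ^i-\tr(\kappa\bar\kappa).
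$$
The divergence $\partial_iQ^i+Q^i\partial_i\varphi$ has integral zero against $\nu$. Therefore
$$
\partial_\tau\partial_{\bar\tau}\log J=\frac1J\int\big(\partial\db\varphi(V,\ol V)-\tr(\kappa\bar\kappa)\big)\nu+\Big(\frac1J\int|a|^2\nu-\Big|\frac1J\int a\,\nu\Big|^2\Big).
$$
The last bracket is non-negative by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Logarithmic lifts}
Let $F:(W,E)\to(Y,D)$ be semistable, and put $\cT:=T_W(-\log E)$. Boundedness of sections refers to smooth metrics on the relevant vector bundles over the compact manifold $W$.

\begin{Lemma}\label{lm:lifts}
Every $y_0\in Y$ has a coordinate neighborhood $U$ such that the fields $\xi_j$ lift to smooth $(1,0)$-vector fields $V_j$ on $F^{-1}(U\setminus D)$ with the following properties:
\begin{itemize}
\item[(i)] $V_j$ is bounded as a section of $T_W(-\log H)$;
\item[(ii)] $\db V_j$ is bounded as a section of $\ol{\cT}^*\otimes\cT$.
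\end{itemize}
\end{Lemma}
\begin{proof}
Cover $F^{-1}(y_0)$ by finitely many charts \eqref{eq:chart}, indexed by $a$, all with the same coordinates $t$. In the chart $a$ define
$$
V_j^a:=-\sum_{i\in I_j}\log|z_i|^2\cdot z_i\partial_{z_i}\quad(j\leq r),\qquad V_j^a:=\partial_{z_i}\quad(j>r,\ I_j=\{i\}).
$$
For $i\in I_j$, the field $z_i\partial_{z_i}$ lifts $t_j\partial_{t_j}$, and $\sum_{i\in I_j}\log|z_i|^2=\log|t_j|^2$. So $V_j^a$ lifts $\xi_j$. It satisfies (i) locally, because $z\log|z|$ is bounded near $0$. It satisfies (ii) locally, because $\db V_j^a$ vanishes for $j>r$ and equals $-\sum_{i\in I_j}\frac{d\bar z_i}{\bar z_i}\otimes z_i\partial_{z_i}$ for $j\leq r$.

We check that $V_j^a-V_j^{a'}$ is bounded as a section of $\cT$ near every point $x$ common to two charts. This is clear for $j>r$. For $j\leq r$, the terms with $z_i(x)\neq0$ are smooth sections of $\cT$ near $x$. In both charts the other terms correspond to the branches of $F^{-1}(\{t_j=0\})$ through $x$. Suppose that $z_i$ and $z'_{i}$ define the same branch. Then $\log|z_i|^2-\log|z'_{i}|^2$ is smooth. Moreover
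$$
z_i\partial_{z_i}-z'_{i}\partial_{z'_{i}}\in z_i\cdot\cT ,
$$
as one sees by evaluating on a logarithmic coframe, since the two equations of each branch of $E$ differ by a unit. The boundedness of $z_i\log|z_i|$ now gives the assertion.

Choose a partition of unity $(\chi_a)$ near $F^{-1}(y_0)$, subordinate to the charts, and set $V_j:=\sum_a\chi_aV_j^a$. For small $U$, this is a lift of $\xi_j$ satisfying (i). In the chart $a'$,
$$
\db V_j=\sum_a\chi_a\,\db V^a_j+\sum_a\db\chi_a\otimes(V_j^a-V_j^{a'}),
$$
which gives (ii).
\end{proof}

\subsection{The one-sided curvature bound}
\begin{Proposition}\label{prop:bound}
Let $F:(W,E)\to(Y,D)$ be semistable, and $M$ a Hermitian line bundle on $Y$. Let $\eta$ be a non-zero rational section of $K_{W/Y}^{\otimes k}\otimes F^*M^{-1}$ whose poles lie in $H$ and have order less than $k$. Put $J(y):=\int_{W_y}|\eta(e)|^{2/k}$, where $e\in M_y$ is a unit vector. Let $Y^0\subset Y\setminus D$ be a dense Zariski open subset on which $J$ is smooth and positive. Then on $Y^0$
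$$
\log J\leq C\rho\qquad\text{and}\qquad dd^c\log J\geq-C\omega_D .
$$
\end{Proposition}
\begin{proof}
Write $\frac1k\dv\eta=\sum c_iG_i$ with $G_i$ prime. If $c_i<0$, then $G_i\subset H$ and $c_i>-1$. Let $\sigma_i$ be the canonical section of $\OO(G_i)$, and give this bundle a smooth metric. The integrand of $J$ is $\prod|\sigma_i|^{2c_i}\nu$, where $\nu$ is the fiberwise volume form of a smooth metric on $K_{W/Y}$. For $0<\eps<1$ set
$$
\nu_\eps:=\prod(|\sigma_i|^2+\eps)^{c_i}\,\nu,\qquad J_\eps(y):=\int_{W_y}\nu_\eps .
$$

\noindent\underline{Growth.} We have $\nu_\eps\leq C\prod_{c_i<0}|\sigma_i|^{2c_i}\nu$. In a chart \eqref{eq:chart} with $|z_i|<1$, omit one index from each $I_j$. The remaining $z_i$ are coordinates on the smooth fibers. A generator of $K_{W/Y}$ is the wedge product of the remaining $dz_i/z_i$ with $i\in\bigcup I_j$ and of the $dz_i$ with $i\notin\bigcup I_j$. The poles involve only the latter variables, and they are integrable. For $i\in I_j$ we have $|t_j|\leq|z_i|<1$. So the chart contributes at most $C\prod_{j\leq r}\big|\log|t_j|\big|^{|I_j|-1}$ to $J_\eps$. Hence $\log J_\eps\leq C\rho$, uniformly in $\eps$.

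By dominated convergence $J_\eps\to J$ pointwise, which proves the first inequality. Also $J_\eps\geq C^{-1}\int_{W_y}\prod_{c_i>0}|\sigma_i|^{2c_i}\nu$, and the right side is continuous and positive on $Y^0$. Thus $\log J_\eps\to\log J$ in $L^1_{\rm loc}(Y^0)$. It remains to prove the second inequality for $J_\eps$, with $C$ independent of $\eps$.

\medskip
\noindent\underline{Curvature.} By compactness, we may work over a set $U$ given by Lemma~\ref{lm:lifts}. Let $y\in U\cap Y^0$ and $\xi=\sum\zeta_j\xi_j(y)$ with $\sum|\zeta_j|^2=1$. Take a small embedded holomorphic disc in $U\cap Y^0$ with $\partial_\tau=\xi$ at its center $y$. Along it, write $\partial_\tau=\sum\zeta_j(\tau)\xi_j$. We apply Lemma~\ref{lm:variation} to $\nu_\eps$ and to the lift $V:=\sum\zeta_j(\tau)V_j$. The constants below are independent of $y$, $\xi$ and $\eps$.

The functions $\zeta_j(\tau)$ are constant on the fibers, so on $W_y$ the tensor $\kappa$ is the restriction of $\sum\zeta_j\db V_j$. Use on $W_y\setminus H$ the Hermitian metric induced by $\cT$. Property (ii) gives $\tr(\kappa\bar\kappa)\leq C$ there, hence on all of $W_y$ by continuity.

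The weight of $\nu_\eps$ is $\varphi_\eps=\varphi+\sum c_i\log(|\sigma_i|^2+\eps)$, where $\partial\db\varphi$ is a smooth form on $W$. Put $\psi_i:=\log|\sigma_i|^2$ and $b_i:=e^{\psi_i}/(e^{\psi_i}+\eps)\in[0,1]$. Outside $G_i$,
$$
\partial\db\log(|\sigma_i|^2+\eps)(V,\ol V)=b_i\,\partial\db\psi_i(V,\ol V)+b_i(1-b_i)\,|V\psi_i|^2 .
$$
The form $\partial\db\psi_i$ extends smoothly to $W$, so the first term is bounded on $W_y$ by (i). If $c_i>0$, the second term contributes non-negatively. If $c_i<0$, then $G_i\subset H$, and $V\psi_i$ is bounded by (i). Thus $\partial\db\varphi_\eps(V,\ol V)\geq-C$ on a dense subset of $W_y$, and so on all of $W_y$.

Lemma~\ref{lm:variation} now gives $\partial\db\log J_\eps(\xi,\bar\xi)\geq-C$, as required.
\end{proof}

\section{Proof of Theorems~\ref{th:subvar} and~\ref{th:currents}}\label{sec:proof}
We return to the setting of \S\ref{subsec:subvar}. We need three properties of locally stable families, for which we refer to \cite[\S4.1 and Cor.~4.55]{Kol23}.
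\begin{itemize}
\item[(L1)] The fibers are reduced. The open set $X^{\circ}$ where $f$ is smooth and $\Delta$ is absent is dense in every fiber.
\item[(L2)] For a morphism $Y\to S$ with $Y$ smooth, the pullback $f_Y:(X_Y,\Delta_Y)\to Y$ is locally stable, and $\cK$ pulls back to $\OO(k(K_{X_Y/Y}+\Delta_Y))$.
\item[(L3)] If moreover $\Gamma\subset Y$ is a smooth divisor, then $(X_Y,\Delta_Y+f_Y^*\Gamma)$ is semi-log canonical.
\end{itemize}
Choose a smooth metric on $L$, with Chern form $\alpha$. Let $I(s):=\|e\|^{2/k}$, where $e\in L_s$ has length one for this metric. On every submanifold where $I$ is smooth,
\begin{equation}\label{eq:theta}
\theta=\alpha-k\,dd^c\log I .
\end{equation}

\begin{Lemma}\label{lm:lower}
The function $I$ is bounded below on $S$ by a positive constant.
\end{Lemma}
\begin{proof}
Let $s_0\in S$. By (L1), there is a point $x\in X_{s_0}\cap X^\circ$ where $\eta$ does not vanish. A neighborhood of $x$ is the product of a neighborhood of $s_0$ and a ball. After shrinking both, $|\eta(e)|^{2/k}\geq c|dw|^2$ on it for some $c>0$. So $I$ is bounded below near $s_0$, and we conclude by compactness.
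\end{proof}

\begin{Proposition}\label{prop:hodge:tame}
Let $Z\subset S$ be an irreducible closed subvariety at whose general point $I$ is finite. There is an alteration $g:Y\to Z$ such that $\log I\circ g$ is tame on a dense Zariski open subset of $Y$.
\end{Proposition}
\begin{proof}
Choose an alteration $Y_0\to Z$ such that the irreducible components of the generic fiber of $X_{Y_0}\to Y_0$ are geometrically integral. By flatness, every component of $X_{Y_0}$ dominates $Y_0$. Let $X_1,\dots,X_N$ be those on which $\eta$ is not identically zero.

Apply Theorem~\ref{th:ssr} to each $X_a\to Y_0$, taking for $A$ the preimage of $X\setminus X^\circ$. We get alterations $Y_a\to Y_0$, semistable morphisms $F_a:(W_a,E_a)\to(Y_a,D_a)$, and morphisms $b_a:W_a\to X_{Y_a}$, each birational onto a component. The pullback of $\eta$ is a rational section $\eta_a$ of $K^{\otimes k}_{W_a/Y_a}\otimes F_a^*L^{-1}$, where $L$ also denotes its own pullback. Let $J_a$ be its fiber integral, as in Proposition~\ref{prop:bound}.

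\begin{Claim}\label{clm:poles}
The poles of $\eta_a$ lie in the horizontal part $H_a$ of $E_a$ and have order less than $k$.
\end{Claim}
\begin{proof}
Define $\Delta_a$ by $K_{W_a/Y_a}+\Delta_a=b_a^*(K_{X_{Y_a}/Y_a}+\Delta_{Y_a})$. By (L2), $\dv\eta_a\geq-k\Delta_a$.

Let $G\subset W_a$ be a vertical prime divisor. Since $F_a$ is equidimensional, $\Gamma:=F_a(G)$ is a divisor. By (L3), applied away from the singular locus of $\Gamma$, the coefficient of $G$ in $\Delta_a+F_a^*\Gamma$ is at most $1$. Its coefficient in $\Delta_a$ is therefore at most $0$, and $G$ is not a pole.

Let $G$ be horizontal and not contained in $H_a$. Its general point maps to $X^\circ$, where $\eta$ is a regular relative pluricanonical form. So again $G$ is not a pole. Finally, $J_a$ is generically finite, and Lemma~\ref{lm:dichotomy} bounds the orders of the poles along $H_a$.
\end{proof}

By Proposition~\ref{prop:bound}, on a dense Zariski open subset $Y_a^0$ we have $\log J_a\leq C\rho$, and a positive multiple $v_a\in\cP(Y_a^0)$ of $v_{D_a}$ satisfies $dd^c(\log J_a+v_a)\geq-C\omega$.

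Choose an alteration $Y\to Y_0$ which factors through every $Y_a$, and let $g:Y\to Z$ be the composite. Pull all these functions back to a small dense Zariski open subset $Y^0\subset Y$. There $I\circ g=\sum_aJ_a$. Put $v:=\sum_av_a\in\cP(Y^0)$. Each $\log J_a+v$ satisfies $dd^c(\cdot)\geq-C\omega$. The logarithm of a sum of exponentials of plurisubharmonic functions is plurisubharmonic, so the same inequality holds for
$$
\log I\circ g+v=\log\sum_ae^{\log J_a+v}.
$$
The upper bounds on the $J_a$ and Lemma~\ref{lm:lower} give $|\log I\circ g|\leq C\rho$. Hence both $v$ and $\log I\circ g+v$ belong to $\cP(Y^0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:currents}]
Define $\alpha_i$ and $I_i$ for each $L_i$ as above. Let $Z\subset S$ be irreducible and closed. By Lemma~\ref{lm:dichotomy}, either a dense open subset $Z^0\subset Z$ is disjoint from $S^{\rm fin}$, or all the $I_i$ are smooth on such a subset. In the second case, take an alteration $g:Y\to Z$ dominating those given by Proposition~\ref{prop:hodge:tame} for $I_1,\dots,I_p$. Shrink $Z^0$ so that Lemma~\ref{lm:lifting} applies and all the functions $\log I_i\circ g$ are tame on $Y^0:=g^{-1}(Z^0)$.

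By Noetherian induction, $S^{\rm fin}$ is a finite disjoint union of sets $Z^0$ of the second kind. This partition and the alterations do not depend on $T$. We have $T=\sum1_{Z^0}T$ and $\|T\|=\sum\|1_{Z^0}T\|$. By Lemma~\ref{lm:restriction}, we may thus assume that $T$ has no mass outside a single $Z^0$.

Let $\widetilde T$ be the extension by zero of $g^*T_{Z^0}$ to $Y$. By Lemmas~\ref{lm:lifting} and~\ref{lm:extension}, it is positive and pluriharmonic, it is closed if $T$ is, and $\|\widetilde T\|\leq C\|T\|$. Since $Y^0\to Z^0$ is a finite unramified covering, \eqref{eq:theta} gives
$$
\theta_1\wedge\dots\wedge\theta_p\wedge T=\frac{1}{\deg g}\,g_*\Big(\bigwedge_{i=1}^p\big(g^*\alpha_i-k_i\,dd^c(\log I_i\circ g)\big)\wedge\widetilde T\Big).
$$
Here $g^*\alpha_i$ is the Chern form of the pulled back metric, which is smooth on $Y$. Proposition~\ref{prop:tame} gives the absolute convergence, the mass bound, and the pluriharmonicity or closedness. It also shows that the class of this current is that of
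$$
\frac1{\deg g}\,g_*\Big(\bigwedge_ig^*\alpha_i\wedge\widetilde T\Big)=\alpha_1\wedge\dots\wedge\alpha_p\wedge T .
$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:subvar}]
The current of integration $T=[\cN]$ is positive and closed, has mass $\deg\cN$, and has no mass outside $\cN_0$. Apply Theorem~\ref{th:currents} with $p=q=d$ and $L_i=L$, and use $\int_\cN\alpha^d=c_1^d(L)\cdot[\cN]$.
\end{proof}

\section{Proof of Corollary~\ref{cor:volumes}}\label{sec:volumes}
\begin{proof}
Let $e$ be the generator of $L$ used to construct $\hat X_s$. Then $\hh(\hat\omega_s,\hat\omega_s)$ is a positive constant times $\|e(s)\|^{2/k}$. Let $\Theta_\hh$ be the curvature of the metric defined by $\hh$ on the tautological bundle over the set of positive lines. If $\mathrm{Per}$ is a local period map, we get
$$
\Theta=k\cdot\mathrm{Per}^*\Theta_\hh .
$$
If $\mathrm{Per}$ has generic rank $r$, then $\theta^p=0$ for $p>r$, and a) follows from Theorem~\ref{th:currents}.

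In case b), \cite[Lem.~6.1]{Ng22} states that on the set of positive lines of a non-degenerate Hermitian space of dimension $d+1$,
$$
d\mu=(-1)^d\frac{2\pi}{2^{d+1}(d+1)!}(\imath\Theta_\hh)^d .
$$
Hence $d\mu=\frac{(-1)^d\pi^{d+1}}{k^d(d+1)!}\,\theta^d$ on $\cN_0$, and Theorem~\ref{th:subvar} gives b).
\end{proof}

\section{Arbitrary families and counterexamples}\label{sec:sharp}
\subsection{Proof of Theorem~\ref{th:general}}
\begin{proof}
Apply Theorem~\ref{th:ssr} to $f$, taking for $A$ the union of the critical locus of $f$ and the poles of $\eta$. We obtain an alteration $Y_0\to S$ and a semistable morphism $(W,E)\to(Y_0,D)$. The horizontal poles of $\eta$ on $W$ lie in $H$, and they have order at most $k-1$ by Lemma~\ref{lm:dichotomy}. The family $(W,\frac{k-1}{k}H)\to Y_0$ is locally stable, as the charts \eqref{eq:chart} show. So $\eta$ defines a rational section of $\Pb\cH^{(k)}(W/Y_0)\to Y_0$.

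Apply Theorem~\ref{th:subvar} and Proposition~\ref{prop:hodge:tame} to the closure of the image of this section. We get an alteration $g:Y\to S$ and a line bundle $M$ on $Y$, the pullback of $\OO(-1)$. On a dense open set, $M$ is identified with $g^*L$ compatibly with the Hodge norms. Thus $M=g^*L(-N)$ for a divisor $N$, and
\begin{equation}\label{eq:M}
\deg g\cdot\int_{S_0}\theta^d=c_1^d(M),
\end{equation}
with absolute convergence. Moreover, every local generator $e_M$ of $M$ satisfies $\big|\log\|e_M\|\big|\leq C\rho$ locally.

By the flattening theorem \cite{RG71}, for every sufficiently high model $S'$ the normalization $Y'$ of the main component of $Y\times_SS'$ is finite over $S'$. Let $h:Y'\to S'$ be the projection and $N'$ the pullback of $N$. In view of \eqref{eq:M}, it suffices to prove that $N'=k\,h^*B_{S'}$.

Let $\Gamma'\subset Y'$ be a prime divisor. Denote by $\Gamma$ its image, by $r$ its ramification index, and by $n$ its coefficient in $N'$. Let $U$ be a small coordinate neighborhood of a general point of $\Gamma$, with $\Gamma=\{t_1=0\}$, and let $e$ generate $b^*L$ on $U$. The bound on $\|e_M\|$ gives
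$$
\|e\|^{2/k}=|t_1|^{-2n/(rk)}\cdot\big|\log|t_1|\big|^{O(1)} .
$$
So $\int_U\|e\|^{2/k}|t_1|^{-2c}|dt|^2$ converges for $c<1-\frac{n}{rk}$ and diverges for $c>1-\frac n{rk}$. By Fubini's theorem, this is also the integral over $f'^{-1}(U)$ of a volume form with poles along $-\frac1k\dv\eta'+cf'^*\Gamma$. On a log resolution, the horizontal coefficients of the corresponding divisor are less than $1$. Hence the integral converges for $c<c_\Gamma$ and diverges for $c>c_\Gamma$. We conclude that $n=rk(1-c_\Gamma)$, as required.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:converse}}
\begin{proof}
One implication is Theorem~\ref{th:subvar}. Over a smooth curve, local stability means that $(X,\Delta+X_s)$ is log canonical for all $s$ \cite[\S2.1]{Kol23}. Suppose that this fails. As the general fiber is klt, there are a point $s_0$ and a divisor $G$ over $X$, centered in $X_{s_0}$, with negative log discrepancy for $(X,\Delta+X_{s_0})$.

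Choose $k$ and $L$ such that $\cK\otimes f^*L^{-1}$ is very ample. Let $\eta$ be a general section, with zero divisor $Z$. Then $Z$ is irreducible and ample, so it contains no component of a fiber. It does not contain the center of $G$ either. On a resolution of $X$, the divisor $-\frac1k\dv\eta'$ of \S\ref{subsec:sharp} is the crepant pullback of $\Delta-\frac1kZ$. Therefore $c_s\leq1$ for all $s$, and $c_{s_0}<1$. Theorem~\ref{th:general} gives
$$
\int_{S_0}\theta=\deg L-k\sum_s(1-c_s)<\deg L .
$$
This proves the other implication.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:examples}}
\begin{proof}
The double covers of a fixed elliptic curve branched at two points form a one-parameter family of curves of genus two. After a finite base change, it extends to a stable family with an involution over a smooth projective curve. Let $\cN$ be the projectivization of its Hodge bundle.

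This bundle is the orthogonal sum of its invariant part, which is constant, and of the Hodge line bundle of the Prym elliptic curves. The latter are not isotrivial, so they have a cusp. Normalize the anti-invariant form by its period on the vanishing cycle, and take a suitable root $x$ of the usual $q$-parameter as a coordinate at the cusp. After scaling by constants, we obtain a local frame $e_1,e_2$ with
$$
\|e_1+te_2\|^2=1+|t|^2\ell,\qquad\ell:=-\log|x|^2 .
$$
In the coordinates $(x,t)$ on $\cN$ we thus have $\theta=-dd^c\log(1+|t|^2\ell)$.

\medskip
a) Put $\xi:=t\partial_t$. At the points where $|t|^2\ell=1$, we have $\Theta(\xi,\bar\xi)=-1/4$.

Any compactification as in the statement is dominated by a surface obtained from $\cN$ by blowing up points, and Poincar\'e growth is preserved by pullback. On such a surface, let $p$ be the point of the strict transform of $\{x=0\}$ above the origin. For some $N\geq0$, the functions $x':=x/t^N$ and $t$ are coordinates at $p$. After further blow-ups at $p$, we may assume that the boundary is contained in $\{x't=0\}$ near $p$.

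As $x\to0$, the points $(x,\ell^{-1/2})$ tend to $p$, because $x\ell^{N/2}\to0$. In the new coordinates $\xi=t\partial_t-Nx'\partial_{x'}$, whose Poincar\'e length tends to zero at $p$. Since $\Theta(\xi,\bar\xi)$ remains equal to $-1/4$, the form $\theta$ does not have Poincar\'e growth.

\medskip
b) Fix a small real number $x_0>0$. Let $\Sigma$ be the union of the origin, the surface of revolution $\{x\in(0,x_0],\ |t|^2\ell=1\}$, and the disc $\{x=x_0,\ |t|^2\ell\leq1\}$. Orient it by the complex orientation of the disc. It bounds a solid of revolution, and its area is finite because $|t|$ is monotone in $x$.

On the surface of revolution, $d^c\log(1+|t|^2\ell)$ restricts to the closed form $\frac1{4\pi}d\arg t$. So $\theta$ vanishes on that part of $\Sigma$. By Stokes' theorem, its integral over the disc is $-1/2$.
\end{proof}

\end{document}
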